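\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\LF}[1]{\langle #1\rangle}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcolumntype{M}{>{$}c<{$}}
\newcolumntype{L}{>{$}l<{$}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Symplectic Actions on the $K3$ Lattice via Quotient Singularities}
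\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hashimoto proved that, with five exceptions, a finite group of symplectic
automorphisms of a $K3$ surface can act on the $K3$ lattice in only one way.
We deduce this theorem by hand from Xiao's table of quotient singularities,
using strong approximation and Eichler's mass formula.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a $K3$ surface, that is, a simply connected compact complex surface
with trivial canonical bundle. A group acts symplectically on $X$ if it fixes
the holomorphic $2$-forms. The lattice $H^2(X,\Z)$ is isomorphic to the $K3$
lattice $\Lambda$, which is even, unimodular and of signature $(3,19)$.
Nikulin \cite{Nfin} showed that the action of a finite abelian symplectic group
on $\Lambda$ is determined by the abstract group. Our purpose is to give a short
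proof of Hashimoto's generalization. Groups are named as in \cite{Xiao}.

\begin{mainthm}[Hashimoto \cite{Ha}]
Let $G$ be a finite group other than $Q_8$, $T_{24}$, $\fS_5$, $L_2(7)$,
$\fA_6$. For $i=1,2$, let $G_i\cong G$ act faithfully and symplectically on a
$K3$ surface $X_i$. Then some isometry
$\alpha\colon H^2(X_1,\Z)\to H^2(X_2,\Z)$ satisfies
$\alpha G_1\alpha^{-1}=G_2$.
\end{mainthm}

The groups that occur were found by Mukai \cite{Mu}. The maximal ones are
\[
T_{48},\ N_{72},\ M_9,\ \fS_5,\ L_2(7),\ H_{192},\ T_{192},\ \fA_{4,4},\
\fA_6,\ F_{384},\ M_{20}.
\]
Xiao refined this result as follows. We take both classifications as given.

\begin{thm}[{\cite[Theorem 3 and Table 2]{Xiao}}]\label{thm:xiao}
If a finite group $G\ne1$ acts faithfully and symplectically on a $K3$ surface
$X$, then $G$ and the $A$-$D$-$E$ type of the singularities of $X/G$ form one
of the $81$ rows of Table~\ref{tab:xiao}. Only $Q_8$ and $T_{24}$ occupy more
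than one row.
\end{thm}

The proof in \cite{Ha} builds on Kond\=o's method \cite{Ko}. It enumerates by
computer the actions of these groups on the $23$ Niemeier lattices. Further
machine computations handle isometry groups of definite lattices and conjugacy
of subgroups. H\"ohn and Mason \cite{HM} later recovered the coinvariant
lattices within a larger computation in the Conway group.

We work instead with the primitive sublattice $M$ spanned by the exceptional
curves on the resolution of $X/G$, and show that its position in $\Lambda$ is
unique. This was Nikulin's strategy for abelian groups. Whitcher \cite{Wh}
extended the reduction to all groups, settled $\fA_5$, and examined the other
perfect groups with Magma. The main obstacle is the case where $M$ has rank
$19$, since $M^\perp$ is then definite. What we add is a bound for the
\emph{mass} of the set of embeddings of $M$, which can be read off from the
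Dynkin diagram and is too small to accommodate two orbits. It controls the
class of $M^\perp$ and the glueing at once. Beyond the classifications above we
need no Niemeier lattices, no tables of ternary forms and no computer. The case
analysis that remains is an inspection of Xiao's table and the $21$ lines of
Table~\ref{tab:mass}.

Section~\ref{sec:lat} contains the arithmetic tools. In Section~\ref{sec:quot}
we reduce the problem to $M\subset\Lambda$. Section~\ref{sec:M} determines $M$,
and Section~\ref{sec:emb} determines its embedding and finishes the proof. The
tables are collected in Section~\ref{sec:tab}.

\section{Preliminaries on lattices}\label{sec:lat}

\subsection{Definitions}

For a non-degenerate even lattice $T$, let $A(T)=T^\vee/T$ be the discriminant
group, $q(T)\colon A(T)\to\Q/2\Z$ the discriminant form, and $\OO_0(T)$ the
kernel of $\OO(T)\to\OO(q(T))$. We use the same notation for
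$T_p=T\otimes\Z_p$. We write $T(n)$ for $T$ with the form multiplied by $n$,
and put $\varphi(x)=(x,x)/2$. The Clifford algebra $\Cl(T)$ is defined by
$x^2=\varphi(x)$, and $\Cl_0(T)$ is its even part. The spinor norm $\theta$
sends the reflection in $x$ to $\varphi(x)$ modulo squares.

\subsection{Facts}

Let $M\subset\Lambda$ be a negative definite primitive sublattice. Put
$T=M^\perp$ and $V=T\otimes\Q$, and let $\widehat V$ be the extension of $V$ to
the finite adeles. Let $\cE$ be the set of primitive embeddings $M\to\Lambda$
modulo $\OO(\Lambda)$. By \cite[\S\S1.6, 1.9]{Nint}, $\cE$ is the set of
isomorphism classes of pairs $(T',\gamma)$, where $T'$ is in the genus of $T$
and $\gamma\colon q(M)\to-q(T')$ is an isomorphism. Moreover, each map
$\OO(T_p)\to\OO(q(T_p))$ is onto. So $\OO(\widehat V)$ permutes the pairs with
$T'\subset V$ transitively, and
\begin{equation}\label{eq:E}
\cE=\OO(V)\backslash\OO(\widehat V)/U,\qquad U=\prod_p\OO_0(T_p).
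\end{equation}
This is the point of view of Miranda and Morrison \cite{MM}. The next lemma is
standard.

\begin{lem}\label{lem:cliff}
The group $\OO_0(T_p)$ contains the following:
\begin{enumerate}
\item the reflection in $x$, if $x\in T_p$ and $\varphi(x)$ is a unit;
\item conjugation by $u$, if $u\in\Cl_0(T_p)^\times$ normalizes
$V\otimes\Q_p$;
\item a rotation of spinor norm $\nu(x,y)=1+(x,y)+\varphi(x)\varphi(y)$, if
$x,y\in T_p$ and $\nu(x,y)$ is a unit.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is clear. For $x,y\in T_p$ and $z\in T_p^\vee$ we have
$xyz-zxy=(y,z)x-(x,z)y\in T_p$. By the Leibniz rule, $uz-zu\in\Cl(T_p)$. Hence
$uzu^{-1}-z$ lies in $\Cl(T_p)\cap(V\otimes\Q_p)=T_p$, which proves (2). For
(3) take $u=1+xy$. Then $u(1+yx)=\nu(x,y)$, and
$uz(1+yx)=z+(xyz+zyx)+xyzyx$ is again a vector.
\end{proof}

Let $\Theta_p$ be the group of spinor norms of rotations in $\OO_0(T_p)$. Call
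$p$ \emph{good} if $T_p$ contains a unimodular sublattice of rank $2$. In that
case $\varphi$ represents every unit, so $(\det,\theta)$ takes all values in
$\{\pm1\}\times\Z_p^\times$ on $\OO_0(T_p)$.

\begin{prop}[cf.\ \cite{MM}]\label{prop:indef}
Suppose that $T$ has rank $\ge4$, that every $p\ge5$ is good, and that one of
the following holds.
\begin{enumerate}
\item[(A)] The prime $3$ is good and $5\in\Theta_2$.
\item[(B)] $\Z_2^\times\subset\Theta_2$, and $\varphi$ takes a unit value on
$T_2$ or on $T_3$.
\end{enumerate}
Then $\cE$ has one element.
\end{prop}

\begin{proof}
The space $V$ is indefinite. By strong approximation \cite[104:4]{OM}, the
kernel of $(\det,\theta)$ on $\OO(V)$ is dense in its kernel on
$\OO(\widehat V)$. So it suffices to move a given $(g_p)$, within its double
coset, into the latter kernel.

Since $V$ represents every nonzero rational number, $(\det,\theta)$ maps
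$\OO(V)$ onto $\{\pm1\}\times\Q^\times/\Q^{\times2}$. We may therefore assume
that all $\theta(g_p)$ are units. We can still change the sign of all the
determinants, or of all the spinor norms. Good primes are corrected at the end
by elements of $U$. In case (A), use the two signs to make $\det g_2=1$ and
$\theta(g_2)\in\{1,5\}$. In case (B), use the first sign and a reflection in
$U$ to make $\det g_2=\det g_3=1$, and then the second sign to make
$\theta(g_3)=1$. In both cases $\theta(g_2)\in\Theta_2$, so it can be removed.
\end{proof}

\begin{prop}\label{prop:mass}
Suppose that $T$ has rank $3$ and determinant $d$, that $(T,T)\subset2\Z$, and
that the $p$-part of $A(T)$ is elementary for odd $p$. Let $t$ be the number of
primes dividing all values of $\varphi$ on $T$. Then
\begin{equation}\label{eq:mass}
\mu:=\sum_{(T',\gamma)\in\cE}\frac1{|\OO_0(T')|}
\ \le\ 2^t\,\frac d{64}\prod_{p\mid d,\ p\ne2}\lambda_p .
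\end{equation}
Here $\lambda_p=1-p^{-2}$ if $p^2\mid d$. Otherwise
$\lambda_p=1+\bigl(\frac{-\det P}p\bigr)p^{-1}$, where $P$ is the unimodular
Jordan component of $T_p$.
\end{prop}

\begin{proof}
The mass of a compact open subgroup of an adelic group is the sum, over the
double cosets, of the reciprocal orders of the stabilizers. It equals the
covolume of the rational points divided by the volume of the subgroup. By
\eqref{eq:E}, $\mu$ is the mass of $U$.

The ring $\cO=\Cl_0(T)$ is an order of reduced discriminant $N=d/2$ in the
definite quaternion algebra $B=\Cl_0(V)$. Conjugation identifies $B^\times$
modulo its centre with $\SO(V)$, globally and locally \cite[Chapters 4, 22]{Vo}.
By Lemma~\ref{lem:cliff}(2), the image $U'$ of $\prod_p\cO_p^\times$ lies in
$U$. The mass of $U'$ in $\SO(\widehat V)$ is the mass of the ideal class set
of $\cO$. Eichler's formula for an arbitrary order
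\cite[Theorem 26.1.5]{Vo} states that this is
\[
\mu'=\frac N{12}\prod_{p\mid N}\frac{1-p^{-2}}{1-e_p\,p^{-1}},
\]
where $e_p=1,-1,0$ according as $\cO_p/\operatorname{rad}\cO_p$ is
$\F_p\times\F_p$, $\F_{p^2}$, $\F_p$.

The algebra $\cO/2\cO$ is commutative and generated by elements whose squares
lie in $\F_2$, so $e_2=0$. For odd $p$ take an orthogonal basis $x_1,x_2,x_3$
of $T_p$. Then $x_ix_j$ lies in the radical whenever
$p\mid\varphi(x_i)\varphi(x_j)$. Hence $e_p=0$ if $p^2\mid d$, and otherwise
the quotient is $\F_p[z]/(z^2+\det P)$. Thus
$\mu'=(d/32)\prod\lambda_p$.

Finally, $\OO(\widehat V)=\SO(\widehat V)\times\prod_p\{\pm1\}$ and
$\OO(V)=\SO(V)\times\{\pm1\}$. Give $\prod_p\{\pm1\}$ volume $1$. In passing
from $\SO$ to $\OO$ the covolume is halved, while
$\operatorname{vol}U\ge2^{-t}\operatorname{vol}U'$ by
Lemma~\ref{lem:cliff}(1). So $\mu\le2^{t-1}\mu'$.
\end{proof}

\section{Quotients by finite symplectic actions}\label{sec:quot}

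We use freely the Torelli theorems and the surjectivity of the period map
\cite[Chapter VIII]{BHPV}. Let $G\ne1$ be a finite symplectic group on $X$. The
minimal resolution $Y$ of $X/G$ is a $K3$ surface. Let $E$ be the exceptional
divisor. Its irreducible components, which we call \emph{nodes}, span a root
lattice $R\subset H^2(Y,\Z)$. By a \emph{component} we shall mean a connected
component of the Dynkin diagram. Let $M$ be the primitive closure of $R$, and
put
\[
T=M^\perp,\qquad c=\operatorname{rank}M,\qquad r=22-c,\qquad d=|A(M)|.
\]
We call $C=M/R\subset A(R)$ the \emph{code} and its elements \emph{words}.
Then $A(M)=C^\perp/C$.

Let $X^\circ$ be the open set where $G$ acts freely. Its complement is finite,
so $X^\circ$ is the universal cover of $Y\setminus E$. We have
$H^2(Y\setminus E,\Z)=H^2(Y,\Z)/R$, and taking torsion subgroups gives
$C=\Hom(G,\Q/\Z)$ \cite[Lemma 2]{Xiao}. The same argument in a neighbourhood of
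$E$ identifies the inclusion $C\subset A(R)$ with the restriction map
\begin{equation}\label{eq:res}
\Hom(G,\Q/\Z)\longrightarrow\bigoplus_x\Hom(G_x,\Q/\Z),
\end{equation}
where $x$ runs over representatives of the non-free orbits. The identification
of each summand depends only on the tangent representation
$\rho_x\colon G_x\to\SL_2(\C)$. In particular
$d=|A(R)|/|G^{\rm ab}|^2$.

\begin{prop}[cf.\ \cite{Nfin,Wh}]\label{prop:red}
Every root of $M$ lies in $R$. The lattice $H^2(X,\Z)$, together with the
subgroup $G$ of its orthogonal group, is determined up to isomorphism by the
pair $M\subset H^2(Y,\Z)$.
\end{prop}

\begin{proof}
Identify $H^2(Y,\Z)$ with $\Lambda$, and let $D$ be the domain of periods
orthogonal to $M$. It is connected, because $T$ has three positive squares. Let
$D'\subset D$ consist of the periods $\omega$ with
$\omega^\perp\cap\Lambda=M$. It is the complement of countably many
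hypersurfaces, hence dense and connected. Each $\omega\in D'$ is the period of
a $K3$ surface $Y_\omega$, unique up to isomorphism. Its N\'eron--Severi
lattice is the negative definite lattice $M$. So its irreducible curves are
$(-2)$-curves, and they form a basis of the root system of $M$. Let $E_\omega$
be their union.

Let $(Y',E')$ be a marked $K3$ surface with period in $D$, together with an
$A$-$D$-$E$ configuration of $c$ curves with classes in $M$. Deform $Y'$ over a
small ball in $D$. The curves deform along with it, since their classes remain
algebraic and their line bundles have $h^1=h^2=0$. They form a divisor with
relative normal crossings, so the family of pairs is differentiably trivial.
Over a point $\omega\in D'$ the pair is $(Y_\omega,E_\omega)$, because
$Y_\omega$ has at most $c$ curves.

Applied to $(Y,E)$, this proves the first assertion. It also shows that the
oriented diffeomorphism type of $Y_\omega\setminus E_\omega$ is locally
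constant on $D'$, hence constant, and equal to that of $Y\setminus E$. So this
type depends only on $M\subset\Lambda$. It determines the universal cover
$X^\circ$ with its deck group $G$, and therefore the action of $G$ on the
lattice $H_2(X^\circ,\Z)=H_2(X,\Z)\cong H^2(X,\Z)$.
\end{proof}

Let $S\subset\OO(M)$ be the group of automorphisms of the Dynkin diagram that
preserve $C$. Let $K$ be the kernel of its action on $A(M)$.

\begin{lem}\label{lem:K}
There is a symplectic group $\widetilde G$ on $X$ with
$G\lhd\widetilde G$ and $\widetilde G/G\cong K$. If $c=19$, a nontrivial
element of $K$ fixes at most three nodes.
\end{lem}

\begin{proof}
Extend the action of $K$ by the identity on $T$. This gives Hodge isometries of
$H^2(Y,\Z)$ fixing the $2$-form. Let $\kappa_0$ be the projection to
$T\otimes\R$ of a K\"ahler class $\kappa$. The inverse of a Cartan matrix has
non-negative entries, so $\kappa_0-\kappa$ is a non-negative combination of
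nodes. Thus $\kappa_0$ lies in the positive cone and is positive on every curve
outside $E$. The effective $(-2)$-classes are therefore the positive roots of
$R$ and the algebraic $(-2)$-classes that are positive on $\kappa_0$. So $K$
preserves the K\"ahler cone, and acts symplectically on $(Y,E)$ by the Torelli
theorem. The lifts of its elements to $X^\circ$ extend to $X$ and form
$\widetilde G$.

A nontrivial symplectic automorphism of finite order has at most $8$ fixed
points \cite{Nfin}, so its trace on $H^2(Y,\Z)$ is at most $6$. For an element
of $K$ this trace is $r$ plus the number of fixed nodes.
\end{proof}

\section{Uniqueness of exceptional lattices $M$}\label{sec:M}

\subsection{General case}

The following statement goes back to Xiao \cite[Lemma 6]{Xiao}; see also
\cite[\S2]{Wh}. We include a proof by counting fixed points.

\begin{prop}\label{prop:M}
Two actions in the same row of Table~\ref{tab:xiao} have isomorphic
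lattices $M$.
\end{prop}

\begin{proof}
Let $G$ act on $X_1$ and $X_2$. The number of fixed points of a subgroup $H$
can be read off from the row of $H$. For a subgroup $Q\cong Q_8$ it is $2$ or
$4$. Call $Q$ \emph{bad} if $|X_1^Q|\ne|X_2^Q|$.

We first remove the bad subgroups. Let $Q$ be bad, and let $P$ be a Sylow
$2$-subgroup containing it. If $P=Q$, all subgroups of type $Q_8$ are
conjugate. This is impossible, since the sum of their numbers of fixed points
is determined by the row of $G$. So $Q$ lies in a subgroup $H\subset P$ of
order $16$. Rows 24, 26, 27 show that a $Q_8$ inside $Q_8*C_4$, $SD_{16}$,
$C_2\times Q_8$ has $4,2,2$ fixed points respectively. Hence every group of
order $16$ in $G$ that contains $Q$ is a $Q_{16}$. By row 29, one of the two
subgroups $Q,Q'$ of type $Q_8$ in $H$ has two fixed points and the other has
four, so they are not conjugate in $G$.

If $H\ne P$, a subgroup of order $32$ containing $H$ therefore normalizes $Q$.
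As $\operatorname{Out}(Q)=\fS_3$, some group of order $16$ containing $Q$ then
acts on $Q$ by inner automorphisms. Such a group is not $Q_{16}$. Thus
$P\cong Q_{16}$, and there is a singularity of type $D_6$. The table now forces
$G=P$. After composing one action with an automorphism exchanging $Q$ and $Q'$,
no bad subgroup remains.

It follows that $|X_1^H|=|X_2^H|$ for every subgroup $H\ne1$. Indeed, the only
other ambiguous case is $H\cong T_{24}$, where this number is $1$ or $2$ and is
congruent modulo $3$ to that of $Q_8\lhd H$.

Next we count fixed points with a given tangent representation. A subgroup with
fixed points is $C_n$ $(n\le8)$, $Q_8$, $Q_{12}$, $Q_{16}$ or $T_{24}$. Its
faithful representation in $\SL_2(\C)$ is unique, except for $C_5,C_7,C_8$ and
$Q_{16}$. For $g$ of order $5$, $7$ or $8$, the holomorphic Lefschetz formula
reads
\[
\sum_{gx=x}\frac1{2-\operatorname{tr}\rho_x(g)}=2 .
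\]
The possible summands form one Galois orbit, of length $2$ or $3$ and with
positive sum, so they are linearly independent over $\Q$. Their multiplicities
are thus determined. For $Q_{16}$, the two fixed points are those of its
subgroup $C_8$, and the representation is determined by its restriction to
$C_8$.

By descending induction on $H$, the surfaces $X_1$ and $X_2$ have equally many
points with stabilizer exactly $H$ and a given tangent representation. So their
non-free orbits can be matched in a way that preserves $(G_x,\rho_x)$. Now
\eqref{eq:res} identifies the two codes.
\end{proof}

\subsection{Explicit codes}\label{sub:codes}

We write the discriminant groups of $A_n$, $D_5$, $E_6$ as $\Z/(n+1)$, $\Z/4$,
$\Z/3$, and those of $D_4$, $D_6$ as $\{0,v,s,s'\}$. The \emph{weight} of a
class in $A(R)$ is the least value of $-(x,x)$ on it, and is a sum over the
components. The class $j$ of $A_n$ has weight $j(n+1-j)/(n+1)$. The nonzero
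classes of $D_n$ have weights $1,n/4,n/4$, the first being $v$ (or $2$), and
those of $E_6$ have weight $4/3$. By Proposition~\ref{prop:red}, a nonzero word
has even weight $\ge4$.

A word of order $2$ is half the sum of a set of disjoint nodes. Such a set has
$8$ or $16$ elements \cite[Lemma 3]{Nkum}. Label each node by the linear form
on $C[2]\cong\F_2^e$ that records its membership in these sets. The labels that
can be nonzero have the shapes
\[
A_{2j-1}\colon\ a,\dots,a\ (j\text{ times});\qquad
D_4\colon\ a,b,a+b;\qquad D_5\colon\ a,a;\qquad D_6\colon\ a,a,b,a+b .
\]
In row 61 and in the rows of Table~\ref{tab:mass} there are at most $14$ such
nodes. So every set has $8$ elements, and Fourier inversion on $C[2]$ shows
that
\begin{equation}\label{eq:labels}
\text{each nonzero label occurs exactly $2^{4-e}$ times.}
\end{equation}

\begin{lem}\label{lem:codes}
In the rows of Table~\ref{tab:mass}, the code $C$ (up to diagram automorphisms)
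and the order of $S$ are as listed, and $|K|\le k$.
\end{lem}

\begin{proof}
(1) \emph{The odd part of $C$.} It is nonzero only in rows 64, 66, 69, 72.
There every class of odd order has weight $<6$, so the nonzero words of odd
order have weight $4$. This settles the first three rows. In row 72, each of
the four subgroups of order $3$ must vanish on exactly one $A_5$ or exactly two
$A_2$'s. Every component is killed by some subgroup, so these four sets
partition the diagram. This gives the listed code.

(2) \emph{The case $e=1$.} In rows 53, 54, 67, 73, 77, 78, 80 there is only one
way to collect eight nodes. In row 53, a word of order $4$ then has weight $4$
on $2D_5+2A_3$ and vanishes elsewhere. In row 66, the subgroup $2^4C_3$ of
index $2$ has no element of order $4$. So the word of order $2$ is nonzero on
$A_3$, and its support is $2A_5+A_3$.

(3) \emph{The case $C\cong\F_2^2$ or $\F_2^3$.} In rows 62, 63, 76, condition
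\eqref{eq:labels} has one solution. In row 68 it has a second one, with label
classes $A_5+A_1$, $2A_3$, $D_5+2A_1$. But the kernel of the character
supported on the first two classes would have singularities $2D_5+A_2+6A_1$,
contrary to Theorem~\ref{thm:xiao}. In row 71, all $14$ available nodes have
nonzero labels. Those of $D_6$ and $D_4$ form two lines of the Fano plane, the
second avoiding the repeated label of the first. The $A_3$'s take the two
points off these lines, and the $A_1$'s take what is left.

(4) \emph{The case $C\cong\Z/4\times\Z/2$} (rows 43, 44, 58, 59). Let
$\chi,\psi$ be generators of orders $4,2$. The support of $2\chi$ consists of
two label classes. Each is $A_7$ or $2A_3$, and contributes $3/2$ to the weight
of $\chi$. The rest of the diagram can contribute at most $5/2$, so it
contributes exactly $1$. The same holds for $\chi+\psi$, whereas $\psi$ has
weight $2$ on the rest. Hence $\chi$ and $\chi+\psi$ split the third label
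class into halves with disjoint supports. This gives the listed codes.

(5) \emph{The group $S$.} A flip acts by $-1$ on the discriminant group of
$A_n$, $D_5$ or $E_6$, and exchanges $s,s'$ for $D_6$. The symmetries of $D_4$
permute $v,s,s'$ arbitrarily. The order of $S$ is counted directly from this.
We record the cases whose structure is needed later. In the following rows $S$
is generated by the commuting involutions shown.
\begin{center}
\begin{tabular}{c|l|l|l}
row & exchanges of & simultaneous flip of & separate flips of\\ \hline
53 & $2D_5$; $2A_3$ & $2D_5+2A_3$ & $A_2$\\
58 & first $2A_3$; first $2A_1$ & $A_7$ and first $2A_3$ & last $A_3$\\
66 & $2A_5$; $2A_2$; $2A_1$ & $2A_5+2A_2$ & $A_3$\\
68 & last $2A_1$ & & $D_5$; $A_5$; $A_3$; $A_3$
\end{tabular}
\end{center}
In row 76, $S$ is generated by the flips of $A_5,A_3,A_3,A_2$ and an involution
exchanging the two listed words.

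(6) \emph{The group $K$.} We apply Lemma~\ref{lem:K}.
\begin{itemize}
\item In rows 54, 62, 63, 76, 77, 78, 80, 81 the group $G$ is maximal, so
$K=1$.
\item In rows 43, 58, 59, 64, 71, 72, $K$ is a $2$-group. (In row 64 this is
because it cannot move the summands $A_1$ of $M$.) The bounds hold since no
symplectic group has order $256$, $320$ or $576$.
\item In rows 67, 68, 73 the odd parts of $A(R)$ and $A(M)$ agree. So $K$ fixes
all nodes of $3A_2$, $A_5$, $2A_4$ respectively, and $K=1$.
\item In rows 44, 53, 66, 69 a nontrivial element of $K$ must exchange the two
components of type $A_3$, $D_5$, $A_5$, $E_6$ respectively, since otherwise it
fixes four nodes. (In row 66 it fixes the summands $A_1$.) So $|K|\le2$.
\qedhere
\end{itemize}
\end{proof}

\section{Uniqueness of embeddings of $M$ into the $K3$ lattice}\label{sec:emb}

\subsection{Case $c\le18$}

\begin{prop}\label{prop:18}
If $c\le18$, then $\cE$ has one element.
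\end{prop}

\begin{proof}
Let $d_p$ be the exponent of $p$ in $d$. Table~\ref{tab:xiao} shows that
$d_2<2r$, that $d_p\le r-2$ for $p\ge5$, and that $d_3\le r-2$ outside the rows
\begin{equation}\label{eq:ten}
31,\ 33,\ 47,\ 48,\ 49,\ 50,\ 55,\ 61,\ 65,\ 75 .
\end{equation}
A prime with $d_p\le r-2$ is good. We check the conditions at $2$ in
Proposition~\ref{prop:indef}, using Lemma~\ref{lem:cliff}(3). If $2$ is good,
(B) holds. So assume that $T_2=\bigoplus_{i\ge1}J_i(2^i)$, with $J_i$
unimodular of rank $r_i$.

Since $\sum ir_i<2r$, we have $r_i\ge2$ for $i=1$ or $i=2$. If this $J_i$ is
odd, let $x,y$ be two members of an orthogonal basis. If it is even, choose
$x,y\in J_i$ with inner product $1$ in $J_i$. When $i=1$, replace $x$ by $2x$.
In every case $\nu(x,y)\equiv5\pmod 8$ in $T_2$. So $5\in\Theta_2$, and (A)
holds outside the rows \eqref{eq:ten}.

In the rows \eqref{eq:ten} we verify (B). In rows 33 and 50 the prime $2$ is
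good, as the $2$-part of $A(M)$ has at most two generators. In row 75, $M$ has
an orthogonal summand $A_1$, so $\varphi$ takes an odd value. In the other rows
$d_3<r$, so $\varphi$ takes a unit value on $T_3$. It remains to find $x,y$
with $\nu(x,y)\equiv3\pmod4$. A sufficient condition is
\begin{equation}\label{eq:star}
(x,y)\equiv2\pmod4,\qquad\varphi(x)\equiv\varphi(y)\equiv0\pmod2 .
\end{equation}
Such vectors exist if $J_1$ is even and nonzero, or if $r_1\ge3$, since $J_1$
then contains an even unimodular plane. This covers all rows with $d_2\le r$,
and leaves 61 and 65.

In row 61, the nonzero word involves the four nodes $a_1,\dots,a_4$ of $4A_1$,
by \eqref{eq:labels}. So $(a_1+a_2)/2$ and $(a_2+a_3)/2$ lie in $M^\vee$. Write
the corresponding classes of $A(T)$ as $x/2$ and $y/2$. Then $x,y$ satisfy
\eqref{eq:star}.

In row 65 we have $r=4$ and $d_2=7$. We may assume that $J_1$ is odd and
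$r_1\le2$, so that $(r_1,r_2)=(1,3)$ or $(2,1)$. Then $J_2$ is odd too. Choose
$x\in J_1(2)$ with $\varphi(x)$ odd, and $y\in J_2(4)$ with
$\varphi(y)\equiv2\pmod4$.
\end{proof}

\subsection{Case $c=19$}

\begin{prop}\label{prop:19}
If $c=19$ and $G\ne T_{24},\fS_5,L_2(7),\fA_6$, then $S$ acts transitively
on $\cE$.
\end{prop}

\begin{proof}
In each of these rows, the $2$-part of $d$ is larger than the exponent of the
$2$-part of $A(R)$. So the $2$-part of $A(T)$ is not cyclic. The unimodular
component of $T_2$ has even rank, and therefore vanishes. Thus
$(T,T)\subset2\Z$. Also, the $p$-part of $A(T)$ is elementary for odd $p$,
because that of $A(R)$ is.

(1) \emph{The rows 28, 29, 45, 52, 60.} Here $T(1/2)$ is integral of
determinant $\le3$, so it represents $1$ by Hermite's bound
$\min^3\le2\det$. Hence $T$ is one of
\[
\LF{2,2,2},\qquad\LF{2,2,4},\qquad\LF{2,2,6},\qquad
\LF2\oplus\begin{pmatrix}4&2\\2&4\end{pmatrix}.
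\]
Their discriminant forms are distinct; the last two differ at $3$. The
orthogonal groups of these forms have orders $6,4,4,12$, and are induced by the
evident isometries of the lattices. So $\cE$ has one element.

(2) \emph{The mass in the other rows.} These are the rows of
Table~\ref{tab:mass}. We evaluate \eqref{eq:mass}. An odd prime counts towards
$t$ exactly when its cube divides $d$. The prime $2$ does not count if $A(M)$
has an element of order $2$ with non-integral square. A component $A_1$ on
which $C$ vanishes provides such an element. So do the following elements of
$C^\perp$:
\[
\begin{array}{c|c|c|c|c}
44&67&71&76&80\\ \hline
(s,0,20,10)&(s,0,000,10)&(s',s,00,000)&(s',3,00,0,00)&(s',00,000,0)
\end{array}
\]
In the rows not covered by this, which are marked $*$, we simply count the
prime $2$.

An odd prime divides $d$ exactly once only for $p=3$ in rows 53, 63, 68. There
the $3$-part of $q(M)$ comes from $A_2$, $A_2$, $A_5$, so that $T_3$ is
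$P\oplus\LF6$, $P\oplus\LF6$, $P\oplus\LF3$. Hence $\det P=16,32,64$ up to
squares, and $\lambda_3=2/3,\,4/3,\,2/3$. We obtain the bound $\mu\le\mu_0$ of
the table. For example, row 81 gives
$\mu_0=2\cdot\frac{5400}{64}\cdot\frac89\cdot\frac{24}{25}=144$.

From now on $(T,\gamma)$ runs over representatives of the $S$-orbits in $\cE$.
Let $\Gamma\subset\OO(T)$ consist of the isometries whose action on $A(M)$, via
$\gamma$, is induced by $S$. The stabilizer of $\gamma$ in $S\times\OO(T)$ has
order $|K||\Gamma|$. Counting orbits on the set of glueing maps for each $T$
gives
\begin{equation}\label{eq:sum}
\sum_{(T,\gamma)}\frac1{|\Gamma|}=\frac{\mu\,|K|}{|S|}\le m:=\frac{\mu_0k}{|S|}.
\end{equation}
Recall that the order of a finite subgroup of $\operatorname{GL}_3(\Z)$ divides
$48$. If $S$ is a $2$-group, then so is $\Gamma$, because $\OO_0(T)$ acts
trivially on $T/2T$. Suppose that the sum \eqref{eq:sum} has more than one
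term.

(3) \emph{The rows with $m\le1/16$.} Some $\Gamma$ has order $48$. Then $T$ is
a simple, face-centred or body-centred cubic lattice, with $d=a^3$, $4a^3$ or
$16a^3$ for an integer $a$. The only such values in the table are $32$, $64$
and $864$. For the first two, $S$ is a $2$-group, which is a contradiction. For
$d=864$, $T$ is the positive definite lattice $A_3(6)$, on which $\varphi$ is
even. This contradicts the elements given above for rows 67 and 80.

(4) \emph{The rows 53, 58, 66, 68, 76, with $m=1/8$.} Here $S$ is a $2$-group,
so some $\Gamma$ has order $16$ and contains a rotation $g$ of order $4$. The
plane of rotation meets $T$ in a primitive sublattice $L\cong\LF{a,a}$, and
$(1-g^2)T^\vee=2L^\vee$. Put $p=2$ in rows 53, 58, 68, and $p=3$ in rows 66,
76. By the description of $S$ in Lemma~\ref{lem:codes}, $g^2$ is trivial on the
$p$-part of $A(T)$. Therefore $a$ divides $2$ in $\Z_p$. Since
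$(T,T)\subset2\Z$, the lattice $L_p$ is an orthogonal summand of $T_p$, and its
determinant is $4$ times a unit. So $A(T)$ has an element whose order is the
$p$-part of $d/4$. In rows 53, 58, 66, 68, 76 this order is $8,16,9,16,9$. But
in each case $A(R)$ has no element of that order.
\end{proof}

\subsection{Proof of Main Theorem}

We may assume $G\ne1$. Let $M_i\subset H^2(Y_i,\Z)$ be the lattices attached to
the two actions. Since $G\ne Q_8,T_{24}$, the actions lie in the same row of
Table~\ref{tab:xiao}. So $M_1\cong M_2$ by Proposition~\ref{prop:M}. By
Propositions~\ref{prop:18} and~\ref{prop:19}, some isometry
$H^2(Y_1,\Z)\to H^2(Y_2,\Z)$ carries $M_1$ onto $M_2$.
Proposition~\ref{prop:red} now gives the required isometry $\alpha$. \qed

\begin{rem}
For $\fS_5$, $L_2(7)$, $\fA_6$, the bound $m$ in \eqref{eq:sum} is $1/4$,
$3/16$, $3/16$, which leaves room for a second orbit. Hashimoto also shows that
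each of the five excluded groups has exactly two actions. That supplement to
the Main Theorem is not reproved here.
\end{rem}

\section{Tables}\label{sec:tab}

\subsection{Groups and quotient singularities}\label{tab:xiao}

The numbering, the groups and the types $R$ are those of \cite[Table 2]{Xiao}.
We list the rows with $r\ge4$ first. The group $G^{\rm ab}$ is given by its
cyclic factors, and $d=|A(R)|/|G^{\rm ab}|^2$. In the column $G$, the symbol
$D_n$ means the dihedral group of order $n$.

{\small
\begin{longtable}{M|M|M|M|L|M|M}
n&|G|&G&G^{\rm ab}&R&r&d\\ \hline
\endhead
1&2&C_2&2&8A_1&14&2^6\\
2&3&C_3&3&6A_2&10&3^4\\
3&4&C_2^2&2^2&12A_1&10&2^8\\
4&4&C_4&4&4A_3+2A_1&8&2^6\\
5&5&C_5&5&4A_4&6&5^2\\
6&6&D_6&2&3A_2+8A_1&8&2^63^3\\
7&6&C_6&6&2A_5+2A_2+2A_1&6&2^23^2\\
8&7&C_7&7&3A_6&4&7\\
9&8&C_2^3&2^3&14A_1&8&2^8\\
10&8&D_8&2^2&2A_3+9A_1&7&2^9\\
11&8&C_2\times C_4&4\times2&4A_3+4A_1&6&2^6\\
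12&8&Q_8&2^2&2D_4+3A_3&5&2^6\\
13&8&Q_8&2^2&4D_4+A_1&5&2^5\\
14&8&C_8&8&2A_7+A_3+A_1&4&2^3\\
15&9&C_3^2&3^2&8A_2&6&3^4\\
16&10&D_{10}&2&2A_4+8A_1&6&2^65^2\\
17&12&\fA_4&3&6A_2+4A_1&6&2^43^4\\
18&12&D_{12}&2^2&A_5+A_2+9A_1&6&2^63^2\\
19&12&C_2\times C_6&6\times2&3A_5+3A_1&4&2^23\\
20&12&Q_{12}&4&2D_5+2A_3+A_2&4&2^43\\
21&16&C_2^4&2^4&15A_1&7&2^7\\
22&16&C_2\times D_8&2^3&2A_3+10A_1&6&2^8\\
23&16&\Gamma_2c_1&4\times2&4A_3+5A_1&5&2^7\\
24&16&Q_8*C_4&2^3&2D_4+A_3+6A_1&5&2^6\\
25&16&C_4^2&4^2&6A_3&4&2^4\\
26&16&SD_{16}&2^2&D_4+A_7+A_3+4A_1&4&2^7\\
27&16&C_2\times Q_8&2^3&4D_4+2A_1&4&2^4\\
30&18&\fA_{3,3}&2&4A_2+8A_1&6&2^63^4\\
31&18&C_3\times D_6&6&2A_5+3A_2+2A_1&4&2^23^3\\
32&20&\operatorname{Hol}(C_5)&4&A_4+4A_3+2A_1&4&2^65\\
33&21&C_7\rtimes C_3&3&A_6+6A_2&4&3^47\\
34&24&\fS_4&2&2A_3+3A_2+5A_1&5&2^73^3\\
35&24&C_2\times\fA_4&6&2A_5+2A_2+4A_1&4&2^43^2\\
36&24&C_3\rtimes D_8&2^2&D_5+A_5+A_3+5A_1&4&2^63\\
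39&32&2^4C_2&2^3&3A_3+8A_1&5&2^8\\
40&32&Q_8*Q_8&2^4&2D_4+9A_1&5&2^5\\
41&32&\Gamma_7a_1&4\times2&5A_3+3A_1&4&2^7\\
42&32&\Gamma_4c_2&2^3&2D_4+2A_3+4A_1&4&2^6\\
46&36&3^2C_4&4&4A_3+2A_2+2A_1&4&2^63^2\\
47&36&C_3\times\fA_4&3^2&A_5+6A_2+A_1&4&2^23^3\\
48&36&\fS_{3,3}&2^2&2A_5+A_2+6A_1&4&2^43^3\\
49&48&2^4C_3&3&6A_2+5A_1&5&2^53^4\\
50&48&4^2C_3&3&2A_3+6A_2&4&2^43^4\\
51&48&C_2\times\fS_4&2^2&A_5+2A_3+A_2+5A_1&4&2^63^2\\
55&60&\fA_5&1&2A_4+3A_2+4A_1&4&2^43^35^2\\
56&64&\Gamma_{25}a_1&2^3&D_4+3A_3+5A_1&4&2^7\\
57&64&\Gamma_{13}a_1&2^4&3D_4+6A_1&4&2^4\\
61&72&\fA_{4,3}&2&D_5+A_3+3A_2+4A_1&4&2^63^3\\
65&96&2^4D_6&2&3A_3+3A_2+3A_1&4&2^73^3\\
75&192&4^2\fA_4&3&D_4+6A_2+2A_1&4&2^43^4\\ \hline
28&16&\Gamma_2d&4\times2&2A_7+A_3+2A_1&3&16\\
29&16&Q_{16}&2^2&2D_6+D_4+A_3&3&16\\
37&24&T_{24}&3&E_6+D_4+A_5+2A_2&3&72\\
38&24&T_{24}&3&2E_6+A_3+2A_2&3&36\\
43&32&\Gamma_7a_2&4\times2&2A_7+5A_1&3&32\\
44&32&\Gamma_3e&4\times2&D_4+A_7+2A_3+2A_1&3&32\\
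45&32&\Gamma_6a_2&2^3&2D_6+D_4+3A_1&3&8\\
52&48&2^2(C_2\times C_6)&6\times2&3A_5+4A_1&3&24\\
53&48&2^2Q_{12}&4&2D_5+2A_3+A_2+A_1&3&96\\
54&48&T_{48}&2&E_6+A_7+A_2+4A_1&3&288\\
58&64&\Gamma_{22}a_1&4\times2&A_7+3A_3+3A_1&3&64\\
59&64&\Gamma_{23}a_2&4\times2&D_4+5A_3&3&64\\
60&64&\Gamma_{26}a_2&2^3&2D_6+A_3+4A_1&3&16\\
62&72&N_{72}&2^2&2A_5+2A_3+3A_1&3&288\\
63&72&M_9&2^2&2D_4+3A_3+A_2&3&192\\
64&80&2^4C_5&5&4A_4+3A_1&3&200\\
66&96&2^4C_6&6&2A_5+A_3+2A_2+2A_1&3&144\\
67&96&4^2D_6&2&D_4+A_7+3A_2+2A_1&3&864\\
68&96&2^3D_{12}&2^2&D_5+A_5+2A_3+3A_1&3&192\\
69&96&(Q_8*Q_8)\rtimes C_3&3&2E_6+2A_2+3A_1&3&72\\
70&120&\fS_5&2&A_5+A_4+2A_3+A_2+2A_1&3&1440\\
71&128&F_{128}&2^3&D_6+D_4+2A_3+3A_1&3&32\\
72&144&\fA_4^2&3^2&2A_5+4A_2+A_1&3&72\\
73&160&2^4D_{10}&2&2A_4+3A_3+2A_1&3&1600\\
74&168&L_2(7)&1&A_6+2A_3+3A_2+A_1&3&6048\\
76&192&H_{192}&2^2&D_4+A_5+2A_3+A_2+2A_1&3&288\\
77&192&T_{192}&2&E_6+3A_3+A_2+2A_1&3&576\\
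78&288&\fA_{4,4}&2&2D_5+A_3+2A_2+2A_1&3&576\\
79&360&\fA_6&1&2A_4+2A_3+2A_2+A_1&3&7200\\
80&384&F_{384}&2&D_6+2A_3+3A_2+A_1&3&864\\
81&960&M_{20}&1&D_4+2A_4+3A_2+A_1&3&5400
\end{longtable}}

\subsection{Codes and masses}\label{tab:mass}

A word has one symbol for each component of $R$, in the order shown, and commas
separate the different types. The number $k$ bounds $|K|$, the number $\mu_0$
is the bound for $\mu$ obtained from \eqref{eq:mass}, and $m=\mu_0k/|S|$. A
star means that the prime $2$ has been counted in $t$.

{\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{longtable}{L|L|L|M|M|M|M|M}
n&R&\text{generators of }C&d&\mu_0&|S|&k&m\\ \hline
\endhead
43&2A_7+5A_1&(22,11000),\ (40,11110)&32&1/2&32&4&1/16\\
44&D_4+A_7+2A_3+2A_1&(v,2,11,00),\ (v,4,00,11)&32&1/2&16&2&1/16\\
53&2D_5+2A_3+A_2+A_1&(11,11,0,0)&96&1&16&2&1/8\\
54^*&E_6+A_7+A_2+4A_1&(0,4,0,1111)&288&8&192&1&1/24\\
58&A_7+3A_3+3A_1&(2,112,000),\ (4,002,110)&64&1&16&2&1/8\\
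59^*&D_4+5A_3&(v,11110),\ (v,22002)&64&2&64&2&1/16\\
62&2A_5+2A_3+3A_1&(30,22,100),\ (03,22,010)&288&4&64&1&1/16\\
63^*&2D_4+3A_3+A_2&(vv,220,0),\ (ss,022,0)&192&8&192&1&1/24\\
64&4A_4+3A_1&(1122,000)&200&3&96&2&1/16\\
66&2A_5+A_3+2A_2+2A_1&(11,2,11,00)&144&2&32&2&1/8\\
67&D_4+A_7+3A_2+2A_1&(v,4,000,11)&864&24&384&1&1/16\\
68^*&D_5+A_5+2A_3+3A_1&(2,3,20,100),\ (0,3,02,111)&192&4&32&1&1/8\\
69&2E_6+2A_2+3A_1&(11,11,000)&72&1&48&2&1/24\\
71&D_6+D_4+2A_3+3A_1&(s,0,22,100),\ (v,v,02,101),&32&1/2&8&1&1/16\\
&&(0,s,22,011)&&&&&\\
72&2A_5+4A_2+A_1&(20,1111,0),\ (02,1122,0)&72&1&32&2&1/16\\
73^*&2A_4+3A_3+2A_1&(00,222,11)&1600&48&768&1&1/16\\
76&D_4+A_5+2A_3+A_2+2A_1&(v,3,20,0,10),\ (s,3,02,0,01)&288&4&32&1&1/8\\
77^*&E_6+3A_3+A_2+2A_1&(0,222,0,11)&576&16&384&1&1/24\\
78^*&2D_5+A_3+2A_2+2A_1&(22,2,00,11)&576&16&256&1&1/16\\
80&D_6+2A_3+3A_2+A_1&(s,22,000,1)&864&24&384&1&1/16\\
81&D_4+2A_4+3A_2+A_1&\text{none}&5400&144&2304&1&1/16
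\end{longtable}}

\begin{thebibliography}{99}

\bibitem{BHPV}
W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{Ha}
K. Hashimoto, \emph{Finite symplectic actions on the $K3$ lattice},
Nagoya Math. J. \textbf{206} (2012), 99--153; arXiv:1012.2682.

\bibitem{HM}
G. H\"ohn and G. Mason,
\emph{The $290$ fixed-point sublattices of the Leech lattice},
J. Algebra \textbf{448} (2016), 618--637; arXiv:1505.06420.

\bibitem{Ko}
S. Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite groups of
symplectic automorphisms of $K3$ surfaces},
Duke Math. J. \textbf{92} (1998), 593--603.

\bibitem{MM}
R. Miranda and D. R. Morrison,
\emph{The number of embeddings of integral quadratic forms I, II},
Proc. Japan Acad. Ser. A \textbf{61} (1985), 317--320;
\textbf{62} (1986), 29--32.

\bibitem{Mu}
S. Mukai, \emph{Finite groups of automorphisms of $K3$ surfaces and the Mathieu
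group}, Invent. Math. \textbf{94} (1988), 183--221.

\bibitem{Nkum}
V. V. Nikulin, \emph{On Kummer surfaces},
Math. USSR Izv. \textbf{9} (1975), 261--275.

\bibitem{Nfin}
V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler $K3$ surfaces},
Trans. Moscow Math. Soc. \textbf{38} (1980), 71--135.

\bibitem{Nint}
V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{OM}
O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Vo}
J. Voight, \emph{Quaternion Algebras},
Graduate Texts in Mathematics 288, Springer, 2021.

\bibitem{Wh}
U. Whitcher, \emph{Symplectic automorphisms and the Picard group of a $K3$
surface}, Comm. Algebra \textbf{39} (2011), 1427--1440; arXiv:0902.0601.

\bibitem{Xiao}
G. Xiao, \emph{Galois covers between $K3$ surfaces},
Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 73--88.

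\end{thebibliography}
\end{document}
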